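\documentclass[english,12pt,oneside]{amsproc}
\usepackage{a4wide,amsthm,amsfonts,amssymb,amsmath,hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cy}{Cy}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sunn}{Sun}
\DeclareMathOperator{\Net}{Net}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\exc}{ex}
\newcommand{\ca}[1]{\mathcal{#1}}
\def\Co{\mathbb C}
\def\Ro{\mathbb R}
\def\Qo{\mathbb Q}
\def\Zo{\mathbb Z}
\def\Fo{\mathbb F}
\def\Zt{\mathbb Z_2}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{con}[prop]{Construction}

\begin{document}
\title{Diagonalization of sparse matrices with arbitrary spectrum}
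\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayzenberg and Sorokin proved, with the help of a computer, that sparse Hermitian matrices with a generic simple spectrum admit a Morse--Smale diagonalization flow only if their pattern is Hessenberg up to a permutation. We solve the corresponding problem for every spectrum, over $\Ro$ and over $\Co$, without a computer. The answer depends only on the number $r$ equal to the size of the matrices minus the largest multiplicity of an eigenvalue. The obstructions are induced cycles of length at least four for $r\geqslant1$, the claw and the sun for $r\geqslant 2$, and the net for $r\geqslant 3$. For complex matrices of size $n\geqslant12$ with generic spectrum we also find the least total Betti number of a non-Hessenberg isospectral manifold. It forces $(1-o(1))4^{n-1}$ non-diagonal stationary points.
\end{abstract}

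\maketitle

\section{Introduction}\label{secIntro}

The subject of this paper is the following question.

\begin{que}
Fix a sparsity pattern and a spectrum, possibly with repeated eigenvalues. When can the matrices with this pattern and this spectrum be diagonalized by a QR-type process which preserves both?
\end{que}

Let $\Fo$ be $\Ro$ or $\Co$; over $\Ro$ the words ``Hermitian'' and ``unitary'' mean ``symmetric'' and ``orthogonal''. Let $\Gamma$ be a simple graph on $[n]=\{1,\ldots,n\}$ with edge set $E_\Gamma$, not necessarily connected. A Hermitian matrix $A=(a_{ij})$ is \emph{$\Gamma$-shaped} if $a_{ij}=0$ whenever $i\neq j$ and $\{i,j\}\notin E_\Gamma$. For a multiset $\lambda$ of $n$ real numbers, $M_{\Gamma,\lambda}$ denotes the space of $\Gamma$-shaped matrices over $\Fo$ with spectrum $\lambda$. If $\mu_1\geqslant\mu_2\geqslant\cdots$ are the multiplicities in $\lambda$, we put
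\[
\nu(\lambda)=\frac{n!}{\mu_1!\,\mu_2!\cdots},\qquad r(\lambda)=n-\mu_1 .
\]
Thus $\nu(\lambda)$ is the number of diagonal matrices in $M_{\Gamma,\lambda}$, and $r(\lambda)$ is the least rank of a shifted matrix $A-cI$.

A \emph{Hessenberg function} is a nondecreasing map $h\colon[n]\to[n]$ with $h(j)\geqslant j$. Its graph $\Gamma(h)$ has the edges $\{j,i\}$ with $j<i\leqslant h(j)$. Graphs isomorphic to some $\Gamma(h)$ are called \emph{indifference graphs}. By Roberts' theorem~\cite{Rob}, these are the graphs with no induced subgraph from the following list:
\begin{itemize}
\item the cycles $\Cy_k$, $k\geqslant4$;
\item the claw $\St_3=K_{1,3}$;
\item the graph $\Sunn$: a triangle with, for each side, a new vertex joined to both its ends;
\item the graph $\Net$: a triangle with a pendant edge at each vertex.
\end{itemize}

The Toda flow, which is the continuous form of the QR-algorithm, preserves $\Gamma(h)$-shaped matrices and diagonalizes them, see~\cite{dMP,ABhess}. Ayzenberg and Sorokin~\cite{AS} proved a converse. For a generic simple spectrum, $M_{\Gamma,\lambda}$ is a smooth manifold, and they showed that it carries a Morse--Smale flow whose periodic set is the set of diagonal matrices only if $\Gamma$ is an indifference graph. Their proof builds on~\cite{Ayz,ABarrow,ABcluster} for the cycles and the claw, and on large machine computations for $\Sunn$ and $\Net$. An analogue in Lie type D is studied by Zhukov~\cite{Zh}.

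For other spectra the space $M_{\Gamma,\lambda}$ may be singular. Mart\'inez Torres~\cite{MT} recently treated tridiagonal matrices with repeated eigenvalues, and showed that each diagonal matrix still contributes exactly one cell. The next definition isolates this property of Morse--Smale flows in a form that needs no smoothness.

\begin{defin}\label{defMorse}
A \emph{paving} of a space $X$ is a sequence of closed subsets $\varnothing=X_0\subset\cdots\subset X_s=X$ such that each \emph{cell} $X_i\setminus X_{i-1}$ is homeomorphic to a Euclidean space. A continuous semiflow on a compact space $X$ has \emph{Morse type} if every trajectory converges to a stationary point, and there is a paving by forward invariant sets $X_i$ with the following property. Each cell can be identified with $\Ro^d$, or with its open unit ball, so that trajectories have the form $e^{t\Lambda}x$ for as long as they stay in the cell. Here $\Lambda$ is a diagonal matrix with positive diagonal entries.
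\end{defin}

A Morse--Smale flow without closed orbits has Morse type, the cells being the unstable manifolds. The unstable manifolds of a Morse--Smale cascade also form a paving~\cite{Smale}. We divide Roberts' list into levels:
\[
\ca F_0=\varnothing,\quad \ca F_1=\{\Cy_k\mid k\geqslant4\},\quad \ca F_2=\ca F_1\cup\{\St_3,\Sunn\},\quad \ca F_r=\ca F_2\cup\{\Net\}\ \ (r\geqslant3).
\]

\begin{thm}\label{thmMain}
Let $\Gamma$ be any graph and $\lambda$ any spectrum. Let $\Bbbk$ be any field if $\Fo=\Co$, and $\Bbbk=\Zt$ if $\Fo=\Ro$. The following are equivalent.
\begin{enumerate}
\item $M_{\Gamma,\lambda}$ carries a semiflow of Morse type whose stationary points are the diagonal matrices.
\item $M_{\Gamma,\lambda}$ has a paving with $\nu(\lambda)$ cells.
\item $\dim H^*(M_{\Gamma,\lambda};\Bbbk)=\nu(\lambda)$.
\item $\Gamma$ has no induced subgraph from $\ca F_{r(\lambda)}$.
\end{enumerate}
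\end{thm}

Condition (3) expresses equivariant formality of the action of diagonal unitary matrices. For generic simple $\lambda$, Theorem~\ref{thmMain} gives the results of~\cite{AS}, both real and complex. It shows that the same answer holds for every spectrum with $r(\lambda)\geqslant3$, and that this threshold is exact. For example, $\Net$-shaped matrices of rank two can be diagonalized within their pattern, although no permutation makes this pattern Hessenberg. For $\Sunn$-shaped matrices of rank two this is impossible.

Our second result concerns the original setting of~\cite{AS}, where the total Betti number is shown to exceed $n!$. We find the smallest possible excess. Call $\lambda$ \emph{generic} if it is simple and is a regular value of the map sending a $\Gamma$-shaped matrix to its spectrum. Put
\[
\eta_n=4^{n-1}-6\binom{2n-4}{n-2}-4\binom{2n-4}{n-1}=(1-o(1))\,4^{n-1}.
\]

\begin{thm}\label{thmCount}
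Let $\Fo=\Co$, $n\geqslant12$, and let $\lambda$ be generic. If $\Gamma$ is not an indifference graph, then
\[
\dim H^*(M_{\Gamma,\lambda};\Qo)\geqslant n!+\eta_n,
\]
with equality if and only if $\Gamma\cong\Cy_n$. In particular, every Morse--Smale flow without closed orbits on $M_{\Gamma,\lambda}$ has at least $\eta_n$ non-diagonal stationary points.
\end{thm}

The proof of Theorem~\ref{thmMain} has four steps.
\begin{enumerate}
\item As in~\cite{AS}, fixed sets of subtori reduce the negative part to the forbidden graphs, and GKM-theory turns condition (3) into freeness of a module of splines.
\item We split this module along the irreducible representations of the symmetric group and keep one summand, of rank at most $9$ for the three exceptional graphs. Young's rule says for which spectra this summand is present. This is where $r(\lambda)$ comes from.
\item If the summand is free, the sum of the degrees of its generators and the sum of their squares can be read off the graph. The values are contradictory. For $\Net$, five numbers would have sum $12$ and sum of squares $28$.
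\item For the positive part we construct pavings. The new case is rank two, where we use Farber's theorem on strongly chordal graphs.
\end{enumerate}

Section~\ref{secDefs} reduces Theorem~\ref{thmMain} to four lemmata, which are proved in Sections~\ref{secCells} and~\ref{secSquares}. Section~\ref{secCount} contains the proof of Theorem~\ref{thmCount} and remarks on the limits of both theorems.

\section{Definitions and the main steps of the proof}\label{secDefs}

Let $G$ be the group of diagonal unitary matrices, acting on $X=M_{\Gamma,\lambda}$ by conjugation. So $G=T^n$ for $\Fo=\Co$, and $G=\{\pm1\}^n$ for $\Fo=\Ro$. The fixed points are the diagonal matrices. Unless stated otherwise, coefficients are in $\Bbbk=\Qo$ in the complex case and in $\Bbbk=\Zt$ in the real case, and $\beta(X)=\dim H^*(X;\Bbbk)$. We have $H^*(BG)=R=\Bbbk[x_1,\ldots,x_n]$. We set $\deg x_i=1$, so cohomological degrees are halved in the complex case.

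Being a compact real algebraic set with a linear action, $X$ is a finite $G$-CW complex~\cite{PS}. Hence the following classical facts apply to it. They are due to Smith, Borel, and Chang--Skjelbred~\cite{CS}; see~\cite{AP}, and~\cite{AFP} for $2$-tori.

\begin{prop}\label{propClassical}
\begin{enumerate}
\item If $H\subseteq G$ is a subtorus (any subgroup, in the real case), then $\beta(X^H)\leqslant\beta(X)$.
\item Suppose that $\beta(X^G)=\beta(X)$. Then $H^*_G(X)\cong H^*(X)\otimes R$ as an $R$-module. The restriction $H_G^*(X)\to H_G^*(X^G)$ is injective and has the same image as $H_G^*(X_{(1)})\to H_G^*(X^G)$, where $X_{(1)}$ is the set of points whose stabilizers have corank at most one.
\end{enumerate}
\end{prop}

In particular, the \emph{excess} $\exc(\Gamma,\lambda)=\beta(M_{\Gamma,\lambda})-\nu(\lambda)$ is nonnegative. The next lemma is a quantitative form of the reduction used in~\cite{AS}.

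\begin{lem}\label{lemInduced}
Let $\Gamma_B$ be the subgraph induced on $B\subseteq[n]$. Then
\[
\exc(\Gamma,\lambda)\geqslant\sum\nolimits_w\exc(\Gamma_B,\lambda\setminus w),
\]
where $w$ runs over the tuples indexed by $[n]\setminus B$ whose entries form a submultiset of $\lambda$.
\end{lem}

\begin{proof}
Let $H=\{g\in G\mid g_i=1\text{ for }i\in B\}$. A matrix is fixed by $H$ exactly when its nonzero off-diagonal entries lie in $B\times B$. So $X^H=\bigsqcup_wM_{\Gamma_B,\lambda\setminus w}$ and $\nu(\lambda)=\sum_w\nu(\lambda\setminus w)$. Apply Proposition~\ref{propClassical}(1).
\end{proof}

\begin{con}
The \emph{GKM-graph} of $(\Gamma,\lambda)$ has the diagonal matrices with spectrum $\lambda$ as its vertices. Two of them are joined by an edge $e$, with label $\alpha_e=x_i-x_j$, if they differ by interchanging two unequal entries in positions $\{i,j\}\in E_\Gamma$. Orient the edges arbitrarily and consider the map
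\begin{equation}\label{eqD}
\partial\colon\bigoplus\nolimits_DR\longrightarrow\bigoplus\nolimits_eR/(\alpha_e),\qquad(\partial f)_e=f(D')-f(D)\ \text{ for }e=(D,D').
\end{equation}
Put $S_\Bbbk(\Gamma,\lambda)=\Ker\partial$ and $C_\Bbbk(\Gamma,\lambda)=\Coker\partial$. The elements of $S_\Bbbk$ are called \emph{splines}. These definitions make sense for $\Bbbk=\Zo$ as well.
\end{con}

\begin{lem}\label{lemGKM}
If $\exc(\Gamma,\lambda)=0$, then $S_\Bbbk(\Gamma,\lambda)\cong H^*(M_{\Gamma,\lambda})\otimes R$ is a free $R$-module.
\end{lem}

\begin{proof}
This is the argument of~\cite{GKM}. The set $X_{(1)}$ consists of the matrices with at most one nonzero entry above the diagonal. It is a union of projective lines $\Fo P^1$, one for each edge $e$, which meet only at fixed points. The group acts on such a line with weight $\alpha_e$. The equivariant cohomology of the line restricts onto the pairs of polynomials congruent modulo $\alpha_e$. Now apply Proposition~\ref{propClassical}(2).
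\end{proof}

Call a paving of a set of matrices \emph{good} if each cell is semialgebraically homeomorphic to a Euclidean space and contains exactly one diagonal matrix. The next two lemmata are proved in Section~\ref{secCells}.

\begin{lem}\label{lemPaving}
If $\Gamma$ has no induced subgraph from $\ca F_{r(\lambda)}$, then $M_{\Gamma,\lambda}$ has a good paving.
\end{lem}

\begin{lem}\label{lemSemiflow}
If $M_{\Gamma,\lambda}$ has a good paving, then it carries a semiflow of Morse type whose stationary points are the diagonal matrices.
\end{lem}

The remaining two are proved in Section~\ref{secSquares}.

\begin{lem}\label{lemNotFree}
Let $(\Gamma,j)$ be $(\Cy_n,1)$ with $n\geqslant4$, $(\St_3,2)$, $(\Sunn,2)$, or $(\Net,3)$. If $r(\lambda)\geqslant j$, then $S_\Qo(\Gamma,\lambda)$ is not free.
\end{lem}

\begin{lem}\label{lemLift}
For any $\Gamma$ and $\lambda$, if $S_{\Zt}(\Gamma,\lambda)$ is free, then $S_\Qo(\Gamma,\lambda)$ is free.
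\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
\textbf{(4)$\Rightarrow$(1).} Combine Lemmata~\ref{lemPaving} and~\ref{lemSemiflow}.

\textbf{(1)$\Rightarrow$(2).} Each cell in Definition~\ref{defMorse} contains exactly one stationary point.

\textbf{(2)$\Rightarrow$(3).} By the exact sequences of cohomology with compact supports, the $d$-th Betti number is at most the number of $d$-dimensional cells. So $\dim H^*(X;\Bbbk)\leqslant\nu(\lambda)$. The reverse inequality is $\exc\geqslant0$, combined in the complex case with $\dim H^*(X;\Bbbk)\geqslant\dim H^*(X;\Qo)$.

\textbf{(3)$\Rightarrow$(4).} The same inequalities give $\exc(\Gamma,\lambda)=0$. Suppose that $(\Gamma_B,j)$ is one of the pairs of Lemma~\ref{lemNotFree}, with $j\leqslant r(\lambda)$. Note that $|B|\geqslant2j$.

Remove elements from $\lambda$ one at a time, always taking a most frequent one, until a multiset $\lambda'$ of size $|B|$ remains. A removal from a multiset of size $m>2j$ either preserves $r$ or lowers it by one. The latter happens only if two values have the largest multiplicity, and then $r\geqslant m/2>j$ before the removal. Hence $r(\lambda')\geqslant j$.

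By Lemma~\ref{lemInduced}, $\exc(\Gamma_B,\lambda')=0$. By Lemma~\ref{lemGKM}, and Lemma~\ref{lemLift} in the real case, $S_\Qo(\Gamma_B,\lambda')$ is free. This contradicts Lemma~\ref{lemNotFree}.
\end{proof}

\section{Staircases, simple vertices, and cells}\label{secCells}

\subsection{Staircase matrices}

The first lemma is the counterpart of Tymoczko's paving of Hessenberg varieties~\cite{Tym}. Coordinates of the kind used in its proof appear in~\cite{LST,MT}. We give the details because we need an unusual ordering of the eigenvalues, and the last assertion.

\begin{lem}\label{lemStair}
Let $\prec$ be any total order on the set $\Ro$. The space $M_{\Gamma(h),\lambda}$ has a good paving in which the cell of $D=\diag(d_1,\ldots,d_n)$ is $\Fo^{\,\ell(D)}$, where
\[
\ell(D)=\#\{(i,j)\mid j<i\leqslant h(j),\ d_j\prec d_i\}.
\]
If $0$ is the least element for $\prec$, then for each $m$ the rank of the last $m$ rows is constant on every cell.
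\end{lem}

\begin{proof}
For a Hermitian matrix $A$ with spectrum $\lambda$, let $E(A)$ be the flag of subspaces $\bigoplus_{c'\succeq c}\Ker(A-c'I)$, $c\in\lambda$. This identifies the set of all such matrices with a partial flag manifold. Let $\ca B$ be the group of invertible upper triangular matrices, and $\ca B_+$ its subgroup with positive diagonal. The Bruhat cells $O_D=\{A\mid E(A)\in\ca B\,E(D)\}$, listed by increasing dimension, pave the flag manifold. We show that their intersections with $M_{\Gamma(h),\lambda}$ are the required cells.

Fix $D$. The stabilizer of $E(D)$ is the semidirect product $\ca L\,\ca U$, where $\ca L$ is the centralizer of $D$ and $\ca U=\{I+Y\mid y_{ij}=0\text{ unless }d_j\prec d_i\}$. Let $\ca K$ be the group of unitary matrices in $\ca L$, and let $\ca N=I+\mathfrak n$ be the group of lower triangular matrices in $\ca U$. Then $\ca L=\ca K(\ca L\cap\ca B_+)$ and $\ca U=\ca N(\ca U\cap\ca B_+)$. For $u\in\ca N$ take the QR-decomposition $u=q\rho$, with $\rho\in\ca B_+$, and put
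\[
\Phi(u)=q^{-1}Dq=\rho\,(u^{-1}Du)\,\rho^{-1}.
\]
Since $E(\Phi(u))=\rho E(D)$, this defines a continuous semialgebraic map $\Phi\colon\ca N\to O_D$.

The map $\Phi$ is onto. Indeed, if $q$ is unitary and $q^{-1}Dq\in O_D$, then $q\in\ca L\,\ca U\ca B=\ca K\ca N\ca B_+$. Writing $q=ku\rho^{-1}$, we get $q^{-1}Dq=\Phi(u)$.

The map $\Phi$ is injective. If $\Phi(u)=\Phi(u')$, then $q'=kq$ with $k\in\ca K$, so $(u')^{-1}ku\in\ca B_+$. The entries of this matrix in the positions with $d_i=d_j$ form the matrix $k$. So $k$ is unitary and lies in $\ca B_+$, which gives $k=I$ and then $u=u'$. Since $\dim\ca N=\dim O_D$, invariance of domain shows that $\Phi$ is a homeomorphism.

The map $u\mapsto Y=u^{-1}Du-D$ is a polynomial isomorphism $\ca N\to\mathfrak n$, because the equations $(d_i-d_j)u_{ij}=y_{ij}+\sum_{j<l<i}u_{il}y_{lj}$ can be solved for $u$ by induction on $i-j$. The space $\ca H=\{A\mid a_{ij}=0\text{ for }i>h(j)\}$ is stable under conjugation by $\ca B$, and a Hermitian matrix lies in $\ca H$ exactly when it is $\Gamma(h)$-shaped. Hence $\Phi(u)=\rho(D+Y)\rho^{-1}$ is $\Gamma(h)$-shaped if and only if $Y\in\mathfrak n\cap\ca H\cong\Fo^{\,\ell(D)}$.

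Finally, the last $m$ rows of $\rho(D+Y)\rho^{-1}$ have the same rank as those of the lower triangular matrix $D+Y$. If $0$ is the least element, the rows of $D+Y$ with $d_i=0$ vanish, and the other rows are linearly independent. So this rank does not depend on $Y$.
\end{proof}

\subsection{Ranks one and two}

A graph with no induced subgraph from $\ca F_1$ is called \emph{chordal}.

\begin{lem}\label{lemRankOne}
If $\Gamma$ is chordal and $\lambda=\{a,0,\ldots,0\}$ with $a\neq0$, then $M_{\Gamma,\lambda}$ has a good paving.
\end{lem}

\begin{proof}
The matrix $a\,yy^*/|y|^2$ is $\Gamma$-shaped exactly when the support of the vector $y$ is a clique. The vertices of a chordal graph can be numbered so that the earlier neighbours of every vertex form a clique~\cite{FG}. The admissible lines $[y]$ whose last nonzero coordinate is $y_i$ then form an affine space, with coordinates $y_j/y_i$ indexed by the earlier neighbours $j$ of $i$. These are the cells, in the order $i=1,\ldots,n$.
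\end{proof}

Let $N[v]$ denote the set formed by a vertex $v$ and its neighbours. The vertex $v$ is \emph{simple} if the sets $N[u]$, $u\in N[v]$, are totally ordered by inclusion. In this case $N[v]$ is a clique. For $k\geqslant 3$, the \emph{$k$-sun} consists of a clique $c_1,\ldots,c_k$ and vertices $s_1,\ldots,s_k$, where $s_i$ is adjacent only to $c_i$ and $c_{i+1}$, indices taken modulo $k$.

\begin{prop}[Farber~\cite{Far}]\label{propFarber}
A nonempty chordal graph with no induced $k$-sun, $k\geqslant3$, has a simple vertex.
\end{prop}

\begin{lem}\label{lemRankTwo}
Let $\Gamma$ have no induced subgraph from $\ca F_2$, and let $\lambda=\{a,b,0,\ldots,0\}$ with $a,b\neq0$. Then $X=M_{\Gamma,\lambda}$ has a good paving.
\end{lem}

\begin{proof}
We use induction on $n$. A space of matrices whose prescribed rank exceeds their size is understood to be empty.

The $3$-sun is $\Sunn$. For $k\geqslant4$, the $k$-sun contains an induced claw with centre $c_2$ and leaves $s_1,s_2,c_4$. So $\Gamma$ has a simple vertex $v$. Put $K=N[v]$, and let $L$ be the set of vertices outside $K$ with a neighbour in $K$. All of $L$ is adjacent to a vertex $u\in K$ with the largest neighbourhood. Two nonadjacent vertices of $L$ would form a claw with $u$ and $v$. Hence $L$ is a clique.

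List $K$ by decreasing neighbourhoods, ending with $v$. Every vertex of $L$ is adjacent to an initial segment of this list. Place $L$ in front of $K$, ordered by increasing length of these segments. In this numbering $\Gamma_{K\cup L}=\Gamma(h)$ for a Hessenberg function $h$.

Divide $X$ into three parts:
\begin{itemize}
\item $X'$, where row $v$ is zero;
\item $X''$, where row $v$ is nonzero and the rows indexed by $K$ have rank one;
\item $X'''$, where row $v$ is nonzero and the rows indexed by $K$ have rank two.
\end{itemize}
Both $X'$ and $X'\cup X''$ are closed, so it is enough to find a good paving of each part. For $X'$ this is the induction hypothesis, applied to $\Gamma-v$.

In $X''$, all rows indexed by $K$ are multiples of row $v$, which is supported in $K$. So $X''$ consists of the block diagonal matrices in $X$ with two blocks of rank one, on $K$ and on $[n]\setminus K$, and with nonzero row $v$. The nonzero eigenvalue of the first block is $a$ or $b$. Once it is chosen, the first block ranges over $\Fo^{|K|-1}$, and the second over a space paved in Lemma~\ref{lemRankOne}. Thus $X''$ is a disjoint union of at most two products, each with a good paving.

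In $X'''$, the rows indexed by $K$ span the row space, and they are supported in $K\cup L$. So all columns, and hence all rows, outside $K\cup L$ vanish. Therefore $X'''$ is the subset of $M_{\Gamma(h),\{a,b,0,\ldots,0\}}$ where the last row has rank one and the last $|K|$ rows have rank two. Apply Lemma~\ref{lemStair} with an order in which $0$ is least, whatever the signs of $a$ and $b$. Then $X'''$ is a union of cells, and it inherits a good paving.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemPaving}]
Subtracting a scalar matrix, assume that $0$ is a most frequent eigenvalue. If $r(\lambda)=0$, the space is a point. If $r(\lambda)$ is $1$ or $2$, use Lemma~\ref{lemRankOne} or~\ref{lemRankTwo}. If $r(\lambda)\geqslant3$, use Roberts' theorem and Lemma~\ref{lemStair}.
\end{proof}

\subsection{From cells to dynamics}

\begin{proof}[Proof of Lemma~\ref{lemSemiflow}]
Suppose that a semiflow $\varphi$ has been constructed on $X_{i-1}$. We extend it over the cell $W=X_i\setminus X_{i-1}$. If $W$ is a point, it is isolated in $X_i$, and we declare it stationary.

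Otherwise let $g\colon W\to\Ro^d$ be a semialgebraic homeomorphism taking the diagonal matrix to $0$. The function $f$ equal to $1/(1+|g|)$ on $W$ and to $0$ on $X_{i-1}$ is continuous and semialgebraic. By the triangulation theorem for such functions on compact sets~\cite[Ch.~II]{Shi}, $X_i$ has a finite triangulation in which $f$ is affine on simplices.

Choose $\varepsilon>0$ below all positive values of $f$ at vertices. Each simplex is the join of its face in $X_{i-1}$ and the opposite face. Following the join segments gives a continuous map $f^{-1}(\varepsilon)\times[0,\varepsilon]\to X_i$. It sends $f^{-1}(\varepsilon)\times\{0\}$ into $X_{i-1}$, and the rest homeomorphically onto $f^{-1}(0,\varepsilon]$. The set $f^{-1}[\varepsilon,1]$ is a closed ball with boundary $f^{-1}(\varepsilon)$. Together they give a map $\chi$ from the closed unit ball to $X_i$ which takes the centre to the diagonal matrix, the interior homeomorphically onto $W$, and the boundary into $X_{i-1}$. Put
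\[
\varphi_t(\chi(x))=\begin{cases}\chi(e^tx),&e^t|x|\leqslant1,\\ \varphi_{t+\ln|x|}\bigl(\chi(x/|x|)\bigr),&e^t|x|\geqslant1.\end{cases}
\]
This is a continuous semiflow on $X_i$. Every nonconstant trajectory in $W$ enters $X_{i-1}$, so it converges by induction.
\end{proof}

\begin{rem}\label{remFlows}
In most cases one can take an explicit invertible flow. For indifference graphs and the usual order on $\Ro$, the Toda flow, suitably directed, reads $Y\mapsto e^{tD}Ye^{-tD}$ in the coordinates of Lemma~\ref{lemStair}. In Lemma~\ref{lemRankOne} one can use $y_j\mapsto e^{-jt}y_j$. So the semiflow above is needed only when $r(\lambda)=2$ and $\Gamma$ contains an induced $\Net$.
\end{rem}

\section{The Cycles, the Claw, the Sun, the Net, and a sum of squares}\label{secSquares}

Some cases of Lemma~\ref{lemNotFree} have precedents. For $r(\lambda)=1$, splines are the logarithmic derivations of the graphic arrangement of $\Gamma$, and by a theorem of Stanley they form a free module exactly for chordal graphs; see~\cite{DiP}. For simple spectra, the ring of splines was studied by Lesnevich~\cite{Les}, who observed a failure of freeness for the claw. The argument below treats all forbidden graphs in the same way.

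\subsection{Three terms of the Hilbert series}

A \emph{flat} of $\Gamma$ will mean a subgraph $\Delta$ on the vertex set $[n]$ whose edges form a triangle, a pair of disjoint edges, or a two-edge path induced in $\Gamma$. These are the flats of rank two of the graphic matroid. Let $\mathfrak p_\Delta\subset R$ be the prime of height two generated by the forms $x_i-x_j$, $\{i,j\}\in E_\Delta$.

\begin{lem}\label{lemHilb}
The module $C_\Bbbk(\Gamma,\lambda)$ has Krull dimension at most $n-2$. Let $c_\Bbbk(\Gamma,\lambda)$ be its multiplicity in dimension $n-2$, and let $\epsilon$ be the number of edges of the GKM-graph. Then
\begin{gather}
(1-z)^n\Hilb(S_\Bbbk(\Gamma,\lambda);z)=\nu(\lambda)-\epsilon\,(1-z)+c_\Bbbk(\Gamma,\lambda)(1-z)^2+O((1-z)^3),\label{eqHilb}\\
c_\Bbbk(\Gamma,\lambda)=\sum\nolimits_{\text{flats }\Delta}c_\Bbbk(\Delta,\lambda).\label{eqFlats}
\end{gather}
\end{lem}

\begin{proof}
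Localizing~\eqref{eqD} at a prime $\mathfrak p$ removes all edges whose labels are not in $\mathfrak p$. If $\mathfrak p$ contains at most one label up to sign, the remaining edges are disjoint, and $\partial_{\mathfrak p}$ is onto. So the only primes of height at most two that can lie in the support of $C_\Bbbk$ are the $\mathfrak p_\Delta$. At such a prime, $C_\Bbbk(\Gamma,\lambda)$ and $C_\Bbbk(\Delta,\lambda)$ have the same localization. Each $R/\mathfrak p_\Delta$ is a polynomial ring, so the multiplicity is the sum of the lengths of these localizations. This proves~\eqref{eqFlats}. Formula~\eqref{eqHilb} follows from additivity of Hilbert series, applied to~\eqref{eqD}.
\end{proof}

Let $\lambda_j$ consist of $j$ ones and $n-j$ zeros. The vertices of its GKM-graph are the $j$-subsets of $[n]$. Suppose that $\Gamma$ has $t$ triangles and $p$ unordered pairs of disjoint edges. We claim that the three coefficients in~\eqref{eqHilb} for $\lambda_j$ are
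\begin{equation}\label{eqTriple}
\nu_j=\binom nj,\qquad\epsilon_j=|E_\Gamma|\binom{n-2}{j-1},\qquad c_j=t\binom{n-2}{j-1}+p\binom{n-4}{j-2}.
\end{equation}
The first two are clear. For the third, observe that every component of the GKM-graph of $(\Delta,\lambda_j)$ is a path or a cycle. On a path $\partial$ is onto. On a cycle, summation along the cycle identifies the cokernel with $R/\mathfrak p_\Delta$. So $c_\Bbbk(\Delta,\lambda_j)$ is the number of cycles. A two-edge path $\Delta$ gives none. A triangle gives $\binom{n-3}{j-1}+\binom{n-3}{j-2}=\binom{n-2}{j-1}$ cycles of length three. Two disjoint edges give $\binom{n-4}{j-2}$ cycles of length four. Now~\eqref{eqFlats} proves the claim.

\subsection{The forbidden graphs}

\begin{con}
For a finite-dimensional representation $V$ of the symmetric group $\Sigma_n$ over $\Qo$, put
\[
S(V)=\{f\in R\otimes V\mid f-(i\,j)f\in(x_i-x_j)R\otimes V\text{ for all }\{i,j\}\in E_\Gamma\},
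\]
where transpositions act on $V$ only. Clearly $S(V\oplus V')=S(V)\oplus S(V')$. Also $S_\Qo(\Gamma,\lambda)=S(P_\lambda)$, where $P_\lambda$ is the permutation representation on the diagonal matrices with spectrum $\lambda$.

For $2j\leqslant n$, let $V_j$ be the irreducible representation of shape $(n-j,j)$. By Young's rule, $P_{\lambda_j}\cong V_0\oplus\cdots\oplus V_j$. By the same rule, $V_j$ occurs in $P_\lambda$ if and only if $(n-j,j)$ dominates $(\mu_1,\mu_2,\ldots)$, that is, if and only if $r(\lambda)\geqslant j$.
\end{con}

\begin{proof}[Proof of Lemma~\ref{lemNotFree}]
Suppose that $S_\Qo(\Gamma,\lambda)$ is free. Then so is its graded direct summand $S(V_j)$. Let $d_1,\ldots,d_s$ be the degrees of a homogeneous basis of $S(V_j)$. We have
\[
(1-z)^n\Hilb(S(V_j);z)=\sum_iz^{d_i}=s-\sum_id_i\,(1-z)+\sum_i\binom{d_i}2(1-z)^2+O((1-z)^3).
\]
Since $P_{\lambda_j}\cong P_{\lambda_{j-1}}\oplus V_j$, comparison with~\eqref{eqHilb} gives
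\[
s=\nu_j-\nu_{j-1},\qquad\sum d_i=\epsilon_j-\epsilon_{j-1},\qquad\sum d_i^2=2(c_j-c_{j-1})+\sum d_i.
\]
The triple $(|E_\Gamma|,t,p)$ is $(3,0,0)$ for $\St_3$, $(6,1,6)$ for $\Net$, and $(9,4,15)$ for $\Sunn$. The cycle has $n$ edges and no triangles, and $p$ does not contribute when $j\leqslant1$. Formula~\eqref{eqTriple} yields the following table.
\[
\begin{array}{|c|c||c|c||c|c|c|}
\hline
\Gamma&j&(\nu_j,\epsilon_j,c_j)&(\nu_{j-1},\epsilon_{j-1},c_{j-1})&s&\sum d_i&\sum d_i^2\\ \hline
\Cy_n&1&(n,n,0)&(1,0,0)&n-1&n&n\\
\St_3&2&(6,6,0)&(4,3,0)&2&3&3\\
\Net&3&(20,36,18)&(15,24,10)&5&12&28\\
\Sunn&2&(15,36,31)&(6,9,4)&9&27&81\\ \hline
\end{array}
\]
The first three rows violate the Cauchy--Schwarz inequality $(\sum d_i)^2\leqslant s\sum d_i^2$.

For $\Sunn$ equality holds. So all $d_i$ equal $3$, and $S(V_2)$ vanishes in degree $2$. However, $f(\{a,b\})=x_ax_b$ is a spline of degree $2$ in $S(P_{\lambda_2})$. The subspace $V_0\oplus V_1\subset P_{\lambda_2}$ consists of the functions $\{a,b\}\mapsto g(a)+g(b)$. The spline $f$ is not of this form, because
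\[
f(\{1,2\})+f(\{3,4\})-f(\{1,3\})-f(\{2,4\})=(x_1-x_4)(x_2-x_3)\neq0.
\]
Hence $f$ has a nonzero component in $S(V_2)$, a contradiction.
\end{proof}

\subsection{Real symmetric matrices}

The splitting into irreducibles is not available over $\Zt$. Instead we lift freeness to characteristic zero.

\begin{proof}[Proof of Lemma~\ref{lemLift}]
Every flat $\Delta$ is an indifference graph. By Lemma~\ref{lemStair}, the real and the complex versions of $M_{\Delta,\lambda}$ are paved by $\nu(\lambda)$ cells of the same dimensions over $\Fo$. Since $\exc\geqslant 0$, both have zero excess, and their Betti numbers count these cells. By Lemma~\ref{lemGKM}, the modules $S_{\Zt}(\Delta,\lambda)$ and $S_\Qo(\Delta,\lambda)$ have equal Hilbert series. Then Lemma~\ref{lemHilb} gives
\begin{equation}\label{eqSameC}
c_{\Zt}(\Gamma,\lambda)=c_\Qo(\Gamma,\lambda).
\end{equation}

From now on we omit $(\Gamma,\lambda)$. Since $S_{\Zt}$ is free, the image of $\partial$ has projective dimension at most one. So does the target of $\partial$. Hence $C_{\Zt}$ has projective dimension at most two. By the Auslander--Buchsbaum formula, its associated primes have height at most two. So it has no nonzero submodule of dimension less than $n-2$.

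Let $C'$ be the quotient of $C_\Zo$ by its $\Zo$-torsion. There is a surjection $C_{\Zt}=C_\Zo\otimes\Zt\to C'\otimes\Zt$, and its target has the Hilbert series of $C_\Qo$. By~\eqref{eqSameC}, its kernel has dimension less than $n-2$, and so is zero. Thus $C_{\Zt}$ and $C_\Qo$ have equal Hilbert series, and therefore so do $S_{\Zt}$ and $S_\Qo$.

Over $\Zo$ the target of $\partial$ has no torsion, so the map $S_\Zo\otimes\Zt\to S_{\Zt}$ is injective. By equality of Hilbert series it is bijective. Lift a homogeneous basis of $S_{\Zt}$ to homogeneous elements of $S_\Zo$. The lifts are independent over $\Qo[x_1,\ldots,x_n]$, since a relation with coprime integer coefficients would survive modulo $2$. They span a free submodule of $S_\Qo$ with the same Hilbert series as $S_\Qo$. Hence they form a basis.
\end{proof}

The proof of Theorem~\ref{thmMain} is complete. It also shows that condition (4) is equivalent to freeness of $S_\Qo(\Gamma,\lambda)$, and to freeness of $S_{\Zt}(\Gamma,\lambda)$.

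\section{The number of non-diagonal stationary points}\label{secCount}

In this section $\Fo=\Co$ and $\lambda$ is generic. Then $M_{\Gamma,\lambda}$ is a closed orientable manifold of dimension $2|E_\Gamma|$. Each space $M_{\Gamma_B,\lambda\setminus w}$ of Lemma~\ref{lemInduced} is a union of components of the fixed set of a subtorus, so it is also a closed orientable manifold with components of even dimension. The Euler characteristic equals the number of fixed points. Hence the excess is twice the sum of the odd Betti numbers.

\subsection{The Cycles}

Ayzenberg~\cite{Ayz} determined the topology of $X=M_{\Cy_n,\lambda}$, including its Betti numbers. We need their sum in closed form, and derive it from his description of $X$.

Assume that $\lambda$ is simple and $X$ is a manifold. Let $b_1,\ldots,b_n$ denote the entries $a_{12},a_{23},\ldots,a_{n1}$, and let $\pi=b_1\cdots b_n\colon X\to\Co$. Let $T$ be the quotient of $T^n$ by scalars, and let $\ca T$ be another torus of dimension $n-1$. We use the following facts from~\cite{Ayz}.
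\begin{itemize}
\item[(a)] The image $\pi(X)$ is a convex neighbourhood of $0$ bounded by two arcs. Over $\pi(X)\setminus0$, the space $X$ is $\bigl((\pi(X)\setminus0)\times\ca T/\!\sim\bigr)\times T$. Here the first coordinate circle of $\ca T$ is collapsed over one closed arc, and the second over the other.
\item[(b)] For small $\varepsilon$, the manifold $X^-=\{|\pi|\leqslant\varepsilon\}$ is homeomorphic to $\ca T\times[0,1]\times T^n/\!\sim$. Here $\ca T\times\{0\}$ is tiled by permutohedra $F_1,\ldots,F_n$, and the $i$-th coordinate circle of $T^n$ is collapsed over $F_i$. The tiling is dual to a simplicial cell subdivision with $n$ vertices.
\end{itemize}

\begin{lem}\label{lemCycle}
Under these assumptions, $\exc(\Cy_n,\lambda)=\eta_n$.
\end{lem}

\begin{proof}
Put $X^+=\{|\pi|\geqslant\varepsilon\}$. By (a), $Z=X^-\cap X^+$ is a torus of dimension $2n-1$. Let $\gamma_1,\ldots,\gamma_{n-1}\in H_1(Z)$ be the coordinate circles of $\ca T$ in (a), and let $\tau_1,\ldots,\tau_{n-1}$ be a basis of $H_1(T)$. Near a diagonal matrix the $b_i$ are local coordinates on $X$. Let $\theta$ be the loop in the small torus $\{|b_1|=\cdots=|b_n|\}\subset Z$ along which only $b_n$ rotates. Then $H_*(Z)$ is the exterior algebra on the $\gamma_i$, the $\tau_i$, and $\theta$. Define the \emph{weight} of a monomial as the number of its factors $\tau_i,\theta$ minus the number of its factors $\gamma_i$. Weight and degree have the same parity. Let $K^\pm$ be the kernel of $H_*(Z)\to H_*(X^\pm)$.

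\emph{The inner part.} For $J\subseteq[n]$ put $F_J=\bigcup_{i\in J}F_i$. Give each circle of $T^n$ its decomposition into two cells. The cellular chain complex of the model (b) then splits, and $H_*(Z)\to H_*(X^-)$ becomes the sum over $J$ of the maps $H_k(\ca T)\to H_k(\ca T,F_J)$, placed in degree $k+|J|$.

The set $F_J$ and its complement deformation retract onto full subcomplexes of the dual subdivision, of dimensions $|J|-1$ and $n-1-|J|$. So the map above is bijective for $k>|J|$ and injective for $k=|J|$. Its target $H_k(\ca T,F_J)\cong H^{n-1-k}(\ca T\setminus F_J)$ vanishes for $k<|J|$.

It follows that $H_*(Z)\to H_*(X^-)$ is onto in odd degrees, and that $K^-$ is spanned by the products in which more than half of the factors lie in the $n$-dimensional space $K^-\cap H_1(Z)$. The classes $\tau_i$ and $\theta$ vanish in a small polydisc inside $X^-$, so they form a basis of this space. Thus $K^-$ is spanned by the monomials of positive weight.

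\emph{The outer part.} By (a), $X^+$ deformation retracts onto the product of a torus of dimension $2n-4$ and a union of two $2$-spheres meeting at two points. The images of $1,\theta,\theta\gamma_1,\theta\gamma_2$ give a basis of the homology of the latter factor. So $H_*(Z)\to H_*(X^+)$ is onto, and $K^+$ is spanned by the monomials whose part in $\gamma_1,\gamma_2,\theta$ is one of
\[
\gamma_1,\quad\gamma_2,\quad\gamma_1\gamma_2,\quad\theta\gamma_1\gamma_2.
\]
This span does not change if a combination of the $\gamma_i$ and $\tau_i$ is added to $\theta$. So it does not matter whether $\theta$ is a coordinate circle in (a).

\emph{The count.} By the Mayer--Vietoris sequence, the sum of the odd Betti numbers of $X$ is the number of even monomials lying in both $K^-$ and $K^+$, plus the number of odd monomials lying in neither. Passing to the complementary monomial interchanges these two sets. With $l=n-2$, the weights of the monomials in $K^+$ have generating function
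\[
(3z^{-1}+z^{-2})(1+z^{-1})^{n-3}(1+z)^{n-1}=(3+z^{-1})z^{-l}(1+z)^{2l}.
\]
Therefore
\[
\exc(\Cy_n,\lambda)=4\sum_{w=2,4,6,\ldots}\left(3\binom{2l}{l+w}+\binom{2l}{l+w+1}\right)=4^{l+1}-6\binom{2l}{l}-4\binom{2l}{l+1}.\qedhere
\]
\end{proof}

\subsection{General graphs}

\begin{proof}[Proof of Theorem~\ref{thmCount}]
The cycle $\Cy_n$ gives equality by Lemma~\ref{lemCycle}. Any other non-indifference graph $\Gamma$ on $n\geqslant 12$ vertices contains an induced forbidden graph on $k<n$ vertices. The sum in Lemma~\ref{lemInduced} then has $n!/k!$ terms. We show that it exceeds $\eta_n$.

Suppose that the forbidden graph is $\St_3$, $\Sunn$, or $\Net$. Each term is positive by Theorem~\ref{thmMain}. It is divisible by $4$, because Poincar\'e duality makes the sum of the odd Betti numbers even. So $\exc(\Gamma,\lambda)\geqslant 4\,n!/6!=n!/180$. For $n=12$ this equals $2661120$, while $\eta_{12}=2413928$. For $n\geqslant13$ we have $n!/180>4^{n-1}>\eta_n$.

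Suppose that it is $\Cy_k$, so that $\exc(\Gamma,\lambda)\geqslant\eta_k\,n!/k!$. The sequences $4^{-l}\binom{2l}l$ and $4^{-l}\binom{2l}{l+1}$ are nonincreasing for $l\geqslant1$. Hence $\eta_k/4^{k-1}$ is nondecreasing. It equals $3/16$ for $k=4$, and $380/1024>1/3$ for $k=6$. If $k=n-1$, the excess is therefore at least $\frac n3\,4^{n-2}\geqslant4^{n-1}$. If $k\leqslant n-2$, it is at least
\[
n(n-1)\,4^{n-2-k}\cdot\tfrac3{16}\,4^{k-1}=\tfrac{3n(n-1)}{256}\,4^{n-1}>4^{n-1}.
\]
In both cases it exceeds $\eta_n$. The assertion about flows follows from the Morse inequalities.
\end{proof}

\subsection{Limits of the results}

\begin{rem}
Nondegeneracy of stationary points cannot be dropped from Theorem~\ref{thmMain}, even for generic spectra. By Takens~\cite{Tak}, a closed connected $d$-manifold carries a smooth function with at most $d+1$ critical points. Apply this to the connected $6$-manifold $M_{\St_3,\lambda}$ of~\cite{ABarrow}. Insert degenerate critical points until there are $24$, and move them to the diagonal matrices by a diffeomorphism. Every trajectory of the resulting gradient flow converges to a diagonal matrix.
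\end{rem}

\begin{rem}
Theorem~\ref{thmCount} is the best bound that the rational Morse inequalities can give. We have not shown that some flow on $M_{\Cy_n,\lambda}$ attains it, and we do not treat $n<12$. We also do not know whether the semiflow of Theorem~\ref{thmMain} can be made invertible in the one case left open in Remark~\ref{remFlows}.
\end{rem}

\end{document}
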